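\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Incompressibility of Finite Noncommutative Chern-Simons\\ with an Arbitrary Wilson Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the electron densities which the Chern-Simons matrix model with a Wilson line can produce at large $N$. The representation defines an explicit radial profile, and a nonnegative density occurs if and only if it puts no more charge in any region than this profile puts in the central disc of equal area. This gives the leading ground state energy in a smooth trap of any shape. The classification covers all states and all representations with quadratic Casimir $o(N^3)$, and it fails at order $N^3$. Unequal layers are shown to form nested plateaux with filling fractions $h/(k+h)$.
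\end{abstract}

\section{Introduction}

Susskind~\cite{Sus} argued that a quantum Hall fluid can be described by promoting the electron coordinates to matrices with a noncommutative Chern-Simons action. Polychronakos~\cite{Pol} obtained a version with a finite number $N$ of electrons by adding a boundary field. At level $k$ its ground state is a droplet with filling fraction $1/(k+1)$. Morariu and Polychronakos~\cite{MP} then replaced the boundary field by a Wilson line in any irreducible representation of ${\rm U}(N)$. On the evidence of block-diagonal classical solutions they suggested that the general model describes several layers of fluid, and they left the details open.

Later work has concentrated on a fixed number $n$ of fundamental boundary fields in a harmonic potential. Dorey, Tong and Turner~\cite{DTT} related the ground state to a Blok-Wen state with filling fraction $n/(k+n)$, and Bourgine and Matsuo~\cite{BM} studied the associated Calogero model. Hu, Li, Ye and Zhou~\cite{HLYZ1,HLYZ2} found the algebra of observables and diagonalized its Yangian charges. They proved that the states of bounded excitation energy converge to a module over a current algebra, and for $n=1$ they derived the semicircle law of the ground state. Other representations have been studied as non-singlet sectors of matrix quantum mechanics~\cite{Gai,HM,KLMY}.

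Much less is known about where the electrons are in a general state. Cappelli and Riccardi~\cite{CR} discussed incompressibility of the ground state in terms of $W_\infty$ symmetry. The Weyl ordered density was examined classically in~\cite{HKK,HKKU}. It was found to take negative values and to violate the expected algebra at finite $N$, and its positivity at large $N$ was left open. For Laughlin wave functions the situation is better. Lieb, Rougerie and Yngvason~\cite{LRY,RY} showed that no holomorphic factor can compress the fluid, and computed the lowest energy in a general trap. Their proof rests on the plasma analogy.

Here we solve the corresponding problem for the quantum matrix model with a general Wilson line. The highest weight determines $N$ orbitals by a simple rule, and filling them gives a radial profile. We prove that the large $N$ densities of physical states are exactly those majorized by this profile. Nothing is assumed about the energy of the states. The number of layers and the level may grow with $N$, and antifundamental fields are allowed. To our knowledge the classification is new even for a single boundary field.

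Section~\ref{Review} recalls the model and defines the density. In Section~\ref{Rule} we derive the exclusion rule for the orbitals. The main result is stated and proved in Section~\ref{Density}. The last section works out the multilayer profiles and shows that the condition on the Casimir is sharp. Two operator estimates used in the proof are derived in an appendix.

\section{Review of the Wilson Line Model and its Density}
\label{Review}

With a general Hamiltonian $H$, the action of~\cite{MP} is
\begin{equation}
{\cal S}=\int dt\,\Big(\frac B2\Tr\{\epsilon_{ij}(\dot X^i+i[A_0,X^i])X^j+2\theta A_0\}
+\Tr[i\lambda g^{-1}(\partial_t+iA_0)g]-H\Big)~.
\end{equation}
The level $k=B\theta$ and the eigenvalues of $\lambda$ are integers, and $\Tr\lambda=Nk$. We write $\gamma_1\ge\dots\ge\gamma_N$ for the eigenvalues of $\lambda-k$, so that $\sum\gamma_i=0$.

For a suitable orientation of the plane, $Z=\sqrt{B/2N}\,(X^1+iX^2)$ is a matrix of annihilation operators,
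\begin{equation}
[Z_{ij},Z^\dagger_{kl}]=\frac1N\,\delta_{il}\delta_{jk}~,
\end{equation}
acting on a Fock space ${\cal F}$. Gauss' law selects the subspace ${\cal F}_\gamma$ which transforms under conjugation in the irreducible representation $V_\gamma$. We call its vectors physical states.\footnote{Each physical state is repeated $\dim V_\gamma$ times in ${\cal F}_\gamma$, which does not affect gauge invariant operators. Transposition of $Z$ exchanges $V_\gamma$ with its conjugate and preserves the density, so that convention is immaterial too.} The norm of an operator restricted to ${\cal F}_\gamma$ is denoted by $\|\cdot\|_\gamma$. Our small parameter is
\begin{equation}
\varepsilon=\sqrt{\frac{C_2}{N^3}}+\frac1N~,\qquad
C_2=\sum_i\gamma_i^2+\sum_{i<j}(\gamma_i-\gamma_j)~.
\label{eps}
\end{equation}
Here $C_2$ is the quadratic Casimir, and $C_2/N^3$ is the mean square of the normal ordered matrix commutator of $Z$ and $Z^\dagger$. Whenever $\sum|\gamma_i|=O(N)$ we have $\varepsilon=O(N^{-1/2})$.

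Let $\tr=N^{-1}\Tr$. For complex $q$ the hermitian matrix $Y_q=\bar qZ+qZ^\dagger$ has commuting entries, so $W_q=e^{iY_q}$ has no ordering ambiguity. The Weyl ordered density~\cite{HKK}, smeared with a function $f$, is
\begin{equation}
\rho(f)=\int d^2q\,\hat f(q)\,\tr W_q~,\qquad
f(z)=\int d^2q\,\hat f(q)\,e^{i(\bar qz+q\bar z)}~.
\label{rho}
\end{equation}
It obeys $\|\rho(f)\|\le\|\hat f\|_{L^1}$. For polynomial $f$ it is the symmetrized trace. We measure areas with $dm=d^2z/\pi$, so that a region $E$ is pierced by $Nm(E)$ flux quanta. A sequence of normalized states has the \emph{limit density} $\nu$ if
\[
\langle\rho(f)\rangle\longrightarrow\int f\,\nu\,dm
\]
for all Schwartz functions $f$. With this normalization $\nu(z)$ is the local filling fraction.

We also need the action of ${\rm U}(N)\times{\rm U}(N)$ on the two indices of $Z$. By the Cauchy formula,
\begin{equation}
{\cal F}=\bigoplus_\mu V_\mu\otimes\overline{V}_\mu~,
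\label{Cauchy}
\end{equation}
where $\mu$ runs over Young diagrams with at most $N$ rows and the number of boxes is the number of quanta. We list the rows in \emph{increasing} order, $0\le\mu_1\le\dots\le\mu_N$, and define the orbitals $\ell_j=\mu_j+j-1$. These are commuting gauge invariant operators, and the harmonic potential is
\begin{equation}
\rho(|z|^2)=\frac12\tr(ZZ^\dagger+Z^\dagger Z)=\frac1{N^2}\sum_j\Big(\ell_j+\frac12\Big)~.
\label{harm}
\end{equation}

\section{The Exclusion Rule}
\label{Rule}

Call $\mu$ \emph{admissible} if $V_\gamma$ occurs in $V_\mu\otimes\overline V_\mu$. In this section we find how small an admissible diagram can be. Define
\begin{equation}
c_j^+=\min\Big\{c\in{\mathbb Z}_{\ge0}~:~\sum_{i=1}^j\min(\gamma_i,c)\ge0\Big\}~.
\label{cj}
\end{equation}
Define $c_j^-$ in the same way from the conjugate weight $(-\gamma_N,\dots,-\gamma_1)$, and set
\begin{equation}
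c_j=\max(c_j^+,c_j^-)~,\qquad \ell_j^0=c_j+j-1~.
\label{l0}
\end{equation}
The $c_j^\pm$ are nondecreasing in $j$ and do not exceed $\max|\gamma_i|$. We will show that every admissible $\mu$ satisfies
\begin{equation}
\mu_j\ge c_j\qquad\text{for all }j~,
\label{lower}
\end{equation}
and that there is a single admissible $\mu$ with
\begin{equation}
\mu_j\le c_j+6d\quad\text{for all }j\le N-d~,\qquad \mu_N\le6\max|\gamma_i|~,
\label{upper}
\end{equation}
where $d=\lceil(\sum|\gamma_i|)^{1/2}\rceil$. Since $\sum_j|\gamma_i-\gamma_j|\ge N|\gamma_i|$, we have $C_2\ge\frac N2\sum|\gamma_i|$. Hence $d\le2\varepsilon N$.

We use the solution of Horn's problem by Klyachko and by Knutson and Tao~\cite{Horn}. It says that the ordered spectra of hermitian triples $(M_1,M_2,M_1-M_2)$ form a convex cone, and that an integral triple $(\mu,\mu',\gamma)$ lies in this cone exactly when $V_\gamma\subset V_\mu\otimes\overline V_{\mu'}$. Thus $\mu$ is admissible if and only if two matrices with spectrum $\mu$ have a difference with spectrum $\gamma$. Moreover, admissible pairs $(\mu,\gamma)$ can be added.

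First we prove~\eqref{lower}. Take such $M_1,M_2$, and let $r$ be the number of $i\le j$ with $\gamma_i>\mu_j$. The span of the $j$ lowest eigenvectors of $M_2$ and the span of the $N-r$ lowest eigenvectors of $M_1-M_2$ share a subspace of dimension $j-r$. The trace of $M_1-M_2$ over this subspace is at most $\gamma_{r+1}+\dots+\gamma_j$. Bounding the traces of $M_1$ and $M_2$ separately, we get
\[
\sum_{i=r+1}^j\gamma_i~\ge~\sum_{i=1}^{j-r}\mu_i-\sum_{i=r+1}^j\mu_i~\ge~-r\mu_j~.
\]
So $c=\mu_j$ satisfies the condition in~\eqref{cj}. Exchanging $M_1$ and $M_2$ gives $\mu_j\ge c_j^-$ as well.

For~\eqref{upper} we may assume $\gamma\ne0$. We begin by constructing an admissible $\mu$ with
\begin{equation}
\mu_j\le c_j^++2|\gamma_N|\qquad\text{for all }j~.
\label{greedy}
\end{equation}
The construction extends the shift matrix solutions of~\cite{Pol,MP} by a variant of list scheduling~\cite{Gra}. Regard each positive entry $\gamma_i$ as a layer with a load $L_i$. Initially all layers are open and empty, and an overflow $e$ is zero. Take the negative entries $\gamma_j$ in order of increasing $j$, and add $|\gamma_j|$ to an open layer of least load. After each such step, as long as some open layer has $L_i+e\ge\gamma_i$, close it and replace $e$ by $L_i+e-\gamma_i$.

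Between steps we have
\[
e=\sum_{\rm closed}(L_i-\gamma_i)~,\qquad 0\le e<|\gamma_N|~,\qquad L_i+e<\gamma_i\ \text{ for open layers}~.
\]
Indeed, the first layer to close in a step is the one just loaded, which leaves $e<|\gamma_j|$, and further closings decrease $e$. Because $\sum\gamma_i=0$, an open layer exists as long as a negative entry remains. At the end $\sum_{\rm open}(\gamma_i-L_i)=e$, which forces all layers to be closed and $e=0$. Suppose that $\gamma_j$ was placed on a load $h$. The earlier negative entries then had total size at least $\sum_{\gamma_i>0}\min(\gamma_i,h)$. The sum in~\eqref{cj} is therefore negative for $c=h$, and $h<c_j^+$.

Now form a walk starting at height zero. Visit the layers in the order in which they closed. In each, climb by its negative entries in the order received and then descend by $\gamma_i$. The walk enters and leaves each layer at the successive values of $e$, so it stays nonnegative and returns to zero. Vanishing entries of $\gamma$ count as steps from zero to zero. Let $M_1$ and $M_2$ be diagonal, with $j$th entries the heights before and after the step belonging to $\gamma_j$. They have a common spectrum $\mu$, their difference is $\gamma$, and $(M_2)_{jj}\le c_j^++2|\gamma_N|$. This proves~\eqref{greedy}. Note that $\mu$ has no more nonzero entries than $\gamma$.

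It remains to deal with large negative entries. Write $\gamma$ as a sum of positive columns $(1,\dots,1,0,\dots,0)$ and negative columns $(0,\dots,0,-1,\dots,-1)$, where the $c$th column of each sign has height $\#\{i:\pm\gamma_i\ge c\}$. Let $P(c)$ and $Q(c)$ count the boxes in the first $c$ positive and negative columns. At most $d$ entries have $|\gamma_i|>d$, so columns beyond the $d$th have height at most $d$. After conjugating $\gamma$ if necessary, $P(d)\le Q(d)$. The least $c_*\ge d$ with $P(c_*)\ge Q(d)$ then satisfies $P(c_*)-Q(d)\le d$.

Call the positive columns beyond $c_*$ and the negative columns beyond $d$ \emph{spare}. Choose a maximal family of spare columns with equally many positive and negative boxes. Let $\gamma''$ be its sum and $\gamma'=\gamma-\gamma''$. Both are traceless highest weights.

At most $2d$ spare negative columns are left in $\gamma'$. To see this, suppose that at least $d$ are left, and let $h$ be the largest height among the $d$ shortest. If $h$ spare positive columns were also left, we could form a running total of heights, starting from zero. We add a positive column when the total is $\le0$, and subtract one of the $d$ short negative columns otherwise. The total stays in $\{1-h,\dots,d\}$, so a value repeats before either supply runs out. This gives a balanced family and contradicts maximality. Hence at most $(h-1)d$ spare positive boxes are left, and therefore at most $hd$ spare negative ones. All but $d$ of the latter columns have height at least $h$, which proves the claim.

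It follows that $|\gamma'_N|\le3d$. For $j\le N-d$ the entries $\gamma_1,\dots,\gamma_j$ are all $\ge-d$, so $c_j^+\le c_*$, and $\gamma'$ has the same $c_j^+$ as $\gamma$. Apply~\eqref{greedy} to $\gamma'$ and to $\gamma''$, and add the two diagrams. The second has at most $d$ nonzero rows, so it contributes nothing for $j\le N-d$. Each has rows of length at most $3\max|\gamma_i|$. We conclude that~\eqref{upper} holds, so that the orbitals $\ell_j^0$ are the lowest possible ones and can be filled simultaneously up to a relative error $O(\varepsilon)$.

\section{Relation to the Electron Density}
\label{Density}

In this section we turn the exclusion rule into a classification of densities. Consider any sequence of Wilson lines with $N\to\infty$ and $C_2=o(N^3)$. The $\ell_j^0$ are distinct integers. After passing to a subsequence there is therefore a profile $0\le\nu_0\le1$ such that
\begin{equation}
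\frac1N\sum_j\chi(\ell_j^0/N)\longrightarrow\int_0^\infty\chi(x)\,\nu_0(x)\,dx
\label{nu0}
\end{equation}
for continuous $\chi$ of compact support. Put $\Phi(x)=\int_0^x\nu_0$. Our main result is that $\nu_0$ is nonincreasing and that the following hold.

\begin{itemize}
\item[(i)] \emph{Every sequence of normalized physical states has a subsequence with a limit density.}

\item[(ii)] \emph{A function $\nu$ is the limit density of a sequence of physical states if and only if}
\begin{equation}
\nu\ge0\qquad\text{\emph{and}}\qquad\int_E\nu\,dm\le\Phi\big(m(E)\big)\quad\text{\emph{for all measurable} }E~.
\label{main}
\end{equation}

\item[(iii)] \emph{Assume also that $\max|\gamma_i|=O(N)$. Let $V$ be a smooth real function equal to $\omega|z|^2$, $\omega>0$, outside a compact set, and let $V_*(x)=\inf\{y:m\{V\le y\}>x\}$. Then the ground state energy per electron of $H=N\rho(V)$ converges to}
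\begin{equation}
\int_0^\infty V_*(x)\,\nu_0(x)\,dx~.
\label{energy}
\end{equation}
\end{itemize}
Condition~\eqref{main} allows $\int\nu\,dm<1$, since charge may escape to infinity.

The link between orbitals and density is supplied by two estimates, which the appendix proves for every $N$ and $\gamma$. Let $\kappa_s(x)=s/(x+s)^2$ with $0<s\le1$, and let $\{f,f'\}=i(\partial f\,\bar\partial f'-\bar\partial f\,\partial f')$. Then
\begin{align}
\Big\|\rho\big(\kappa_s(|z|^2)\big)-\frac1N\sum_j\kappa_s(\ell_j/N)\Big\|_\gamma&\le K\varepsilon\,s^{-4}~,
\label{radial}\\
\big\|\,iN^2[\rho(f),\rho(f')]-\rho(\{f,f'\})\big\|_\gamma&\le K_{f,f'}\,\varepsilon~.
\label{bracket}
\end{align}
Here $K$ is a numerical constant, and $K_{f,f'}$ is bounded by Schwartz seminorms of $f$ and $f'$.

Let us first prove (i). The translation $Z\to Z+z_0$ is implemented by a gauge invariant unitary operator. So~\eqref{radial} and~\eqref{lower} give, for every $z_0$, the operator inequalities
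\begin{equation}
-K\varepsilon s^{-4}~\le~\rho\big(\kappa_s(|z-z_0|^2)\big)~\le~\frac1N\sum_j\kappa_s(\ell^0_j/N)+K\varepsilon s^{-4}
\label{local}
\end{equation}
on ${\cal F}_\gamma$. For any sequence of states the functions $\langle\tr W_q\rangle$ of $q$ are bounded by one, so a subsequence has a weak-$*$ limit. Its Fourier transform is a distribution $\nu$. By~\eqref{local}, the convolution of $\nu$ with $\kappa_s(|z|^2)$ lies between $0$ and $1$. As $s\to0$ this kernel tends to a delta function, and so $\nu$ is a function with $0\le\nu\le1$.

Next we extend~\eqref{radial} to all smooth $\chi$ of compact support:
\begin{equation}
\Big\|\rho\big(\chi(|z|^2)\big)-\frac1N\sum_j\chi(\ell_j/N)\Big\|_\gamma\longrightarrow0~.
\label{radial2}
\end{equation}
Both terms are bounded by the $L^1$ norm of the Fourier transform of $\chi(|z|^2)$. It is therefore enough that the $\kappa_s$ span a dense set of radial functions in this norm. Now $\kappa_s(x)=s\int_0^\infty\tau e^{-\tau(s+x)}d\tau$. By uniqueness of the Laplace transform, a bounded radial function of $q$ which annihilates their Fourier transforms annihilates all centered Gaussians, and for the same reason it then vanishes. This proves~\eqref{radial2}.

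The second estimate lets us deform the fluid. Let $f$ be real, smooth and compactly supported, let $\phi_t$ be its Hamiltonian flow, and put $U_t=\exp(-itN^2\rho(f))$. By~\eqref{bracket}, the $\tau$ derivative of $U_\tau^\dagger\,\rho(f'\circ\phi_{t-\tau})\,U_\tau$ is $O(\varepsilon)$. Thus for every finite product $\phi$ of such flows there is a unitary operator $U$ on ${\cal F}_\gamma$ with
\begin{equation}
\|U^\dagger\rho(f')\,U-\rho(f'\circ\phi)\|_\gamma=O(\varepsilon)~.
\label{flow}
\end{equation}
This is also true for $f'=|z|^2$. Indeed, $N^2\rho(|z|^2)$ generates rotations of $Z$, so it obeys~\eqref{bracket} with no error, and $|\phi_t|^2-|z|^2$ has compact support.

The maps $\phi$ approximate arbitrary rearrangements. Take finitely many cells of a square grid and shrink them slightly. Using Hamiltonians which are linear near each cell, we can spread the cells apart, move them past each other, and pack them again in any order. All this takes place in a disc whose radius does not depend on the mesh. Two nonnegative integrable functions $\nu_1,\nu_2$ with the same distribution of values are close in $L^1$ to step functions which differ by a permutation of cells. Hence $\nu_2$ is an $L^1$ limit of functions $\nu_1\circ\phi$.

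We can now prove that~\eqref{main} is necessary. For nonincreasing $\chi$, equations \eqref{flow}, \eqref{radial2} and~\eqref{lower} give
\[
\int\chi(|\phi(z)|^2)\,\nu\,dm\le\int_0^\infty\chi\,\nu_0\,dx~.
\]
Letting $\chi$ tend to a step function, we obtain~\eqref{main} when $E$ is the preimage under $\phi$ of a central disc. These sets approximate every set of finite area, and $\nu$ is bounded, so~\eqref{main} follows.

For the converse, take a physical state in the block $\mu$ of~\eqref{upper}. By~\eqref{radial2} it asymptotically saturates~\eqref{main} on central discs, but we also need rotation invariance. This holds because all vectors in a block have the same number of quanta. Its limit density is therefore $\nu_0(|z|^2)$. Applying~\eqref{main} to this density shows that $\nu_0$ is nonincreasing. By~\eqref{flow} every $\nu_0(|\phi|^2)$ is a limit density. By a diagonal argument, so is every element of the weak-$*$ closure ${\cal N}$ of these functions.

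That ${\cal N}$ contains all solutions of~\eqref{main} is a classical property of rearrangements~\cite{Ryff}, whose proof is short. Approximate $\nu_0(|z|^2)$ by a step function on a grid. Two permuted copies of it can be interleaved on the black and white cells of a much finer grid. The result is again a permuted copy, and it is weakly close to their average. So ${\cal N}$ is convex. For $\nu$ satisfying~\eqref{main} and real smooth $f$ of compact support,
\[
\int f\nu\,dm\le\int_0^\infty dy\int_{f>y}\nu\,dm\le\int_0^\infty\Phi\big(m\{f>y\}\big)\,dy~.
\]
The right hand side is attained in ${\cal N}$: arrange $\nu_0$ along the level sets of $f$ where $f>0$, and put the rest outside the support of $f$. No linear functional separates $\nu$ from ${\cal N}$, so $\nu\in{\cal N}$. This completes the proof of (ii).

Finally we prove (iii). Now $\nu_0$ has compact support and unit mass. In the state just used, $\mu_N=O(N)$, so~\eqref{harm} gives $\langle\rho(|z|^2)\rangle\to\int x\,\nu_0\,dx$. After applying $U$ the energy per electron tends to $\int(V\circ\phi)\,\nu_0(|z|^2)\,dm$. We choose $\phi$ to arrange the profile along the level sets of $V$, and this comes arbitrarily close to~\eqref{energy}.

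Conversely, take a subsequence of ground states with limit density $\nu$. In these states $\langle\rho(|z|^2)\rangle$ is bounded. Equations~\eqref{harm} and~\eqref{radial2} then give $\int\nu\,dm=1$ and $\liminf\langle\rho(|z|^2)\rangle\ge\int|z|^2\nu\,dm$. With $y_0=\min V$ we find
\[
\liminf\langle\rho(V)\rangle\ge\int V\nu\,dm
\ge y_0+\int_{y_0}^\infty\Big(1-\Phi\big(m\{V\le y\}\big)\Big)dy=\int_0^\infty V_*\,\nu_0\,dx~.
\]
We conclude that at leading order the ground state energy is obtained by pouring the fixed profile $\nu_0$ into the potential, densest part first.

\section{Discussion}

Consider first the layered fluid proposed in~\cite{MP}, with
\[
\lambda={\rm diag}(kN_1,\dots,kN_n,0,\dots,0)~,\qquad N_1\ge\dots\ge N_n~,\qquad\sum N_i=N~,
\]
where $k\ge1$ and $n$ are fixed. The number of $j$ with $c_j\le c$ is $\sum_i\min(N_i,c/k)+O(1)$. Put $N_{n+1}=0$. As $c$ runs from $kN_{h+1}$ to $kN_h$, this number grows by $h(N_h-N_{h+1})$. Therefore, to leading order,
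\begin{equation}
\nu_0=\frac h{k+h}\quad\text{on an annulus of}\quad(k+h)(N_h-N_{h+1})\quad\text{flux quanta}~,
\label{cake}
\end{equation}
with $h=n$ at the center and $h=1$ outermost. The rows of the Young diagram are indeed layers, but they are not independent. Where two of them overlap the filling fraction is $2/(k+2)$, and no state reaches the value $2/(k+1)$ of two superposed Laughlin fluids. Equal layers give the value found in~\cite{DTT}.

The model with $n$ fundamental boundary fields is a sum over diagrams with at most $n$ rows. For all of them $c_j\ge k(j-n)/n$, and the nearly rectangular diagram saturates this up to $O(1)$. The limit densities of that model are thus exactly the functions with $0\le\nu\le n/(k+n)$ and $\int\nu\,dm\le1$. By~\eqref{local}, these bounds on the density already hold, up to $o(1)$ and uniformly over all states, for averages over many more than $N^{7/8}$ flux quanta.

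Negative eigenvalues of $\lambda$, which correspond to antifundamental fields, can be read off just as easily. The weight $(kN+M,0,\dots,0,-M)$ with $M=O(N)$ has the ordinary Laughlin profile. The weight $(kN,kN,0,\dots,0,-kN)$ gives a uniform droplet at $2/(k+2)$. The weight $(kN+M,0,\dots,0,-1,\dots,-1)$, with $M$ negative entries, gives $N-M$ electrons at $1/(k+1)$ surrounded by $M$ electrons at $1/(k+2)$. Thus a single Wilson line can also hold different Laughlin fluids side by side.

The hypothesis $C_2=o(N^3)$ cannot be weakened to $C_2=O(N^3)$. For even $N$, take the coherent state in which $\langle Z\rangle$ consists of $N/2$ blocks $\left(\begin{smallmatrix}0&D\\0&0\end{smallmatrix}\right)$, with $D$ large and fixed. The fluctuating part of $Y_q$ has mean square $|q|^2$, so $|\langle\tr W_q\rangle-\cos D|q||\le|q|$. Let $q_1,q_2,q_3$ form an equilateral triangle of side $\pi/D$, and let $f$ be $|\sum_je^{i(\bar q_jz+q_j\bar z)}|^2$ times a wide Gaussian. Then $f\ge0$, while $\langle\rho(f)\rangle$ is close to $3-6=-3$ uniformly in $N$. The mean Casimir of the state is $O(N^3)$, and $\rho(f)$ is bounded and gauge invariant. By Markov's inequality some sector with $C_2=O(N^3)$ contains a state with $\langle\rho(f)\rangle\le-1$. At this order even positivity is lost.

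Our results concern the charge density at leading order. They do not describe the excitations living on the boundaries between the plateaux~\eqref{cake}, or the density at the scale of the magnetic length. Both would be interesting to understand.

\appendix
\section{Ordering inside traces}

In this appendix we derive~\eqref{radial} and~\eqref{bracket}. Inside a trace, the matrix commutator $C=ZZ^\dagger-Z^\dagger Z$ turns out to behave like a projector of rank one. This lets us imitate, with an error term, the trace formula of Pincus and of Helton and Howe~\cite{HH}. A related insensitivity to ordering appears for open Wilson lines in~\cite{OO}. The cyclic derivative used below is that of~\cite{RSS}.

A matrix $a$ with operator entries acts on ${\cal F}\otimes{\mathbb C}^N$, and $\|a\|$ is its norm there. Its transpose, $(a^T)_{ij}=a_{ji}$, may have a much larger norm. By a \emph{word} we mean a finite product of the bounded matrices
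\[
W_q~,\qquad R=(Z^\dagger Z+s)^{-1}~,\qquad\tilde R=(ZZ^\dagger+s)^{-1}~,\qquad F=RZ^\dagger=Z^\dagger\tilde R~,\qquad F^\dagger~.
\]
All identities are understood on Schwartz wave functions. These are preserved by the resolvents, which commute with the number operator. They are also preserved by $W_q$, smoothly in $q$ and with polynomial bounds, as one sees in the representation where $Y_q$ acts by multiplication. The constants in our estimates grow polynomially with the momenta $q$ and do not depend on $N$ or $\gamma$.

Given $Y=\beta Z-\alpha Z^\dagger$, consider the first order variation $\delta Z=\alpha\Delta$, $\delta Z^\dagger=\beta\Delta$. A word varies as $\delta a=\sum a'\Delta\,a''$, where the sum may include integrals and coefficients. Explicitly,
\begin{equation}
\begin{gathered}
\delta W_q=i(\bar q\alpha+q\beta)\int_0^1dr\,W_{rq}\,\Delta\,W_{(1-r)q}~,\\
\delta R=-\beta R\Delta F^\dagger-\alpha F\Delta R~,\qquad
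\delta F=\beta sR\Delta\tilde R-\alpha F\Delta F~.
\end{gathered}
\label{var}
\end{equation}
The variations of $\tilde R$ and $F^\dagger$ follow by exchanging $Z$ with $Z^\dagger$ and $\alpha$ with $\beta$. Since commutators are derivations,
\begin{equation}
[Y,a]=\sum a'Ca''~,\qquad[Y_{ij},a_{kl}]=\frac1N\sum a'_{kj}\,a''_{il}~.
\label{der}
\end{equation}

We start with the rank one property. We have $C=1+J/N$, where the normal ordered gauge generators $J_{ij}$ satisfy
\[
[J_{ij},b_{kl}]=\delta_{il}b_{kj}-\delta_{jk}b_{il}
\]
for every word $b$. Moving $J$ to the right gives $(Cb)_{il}=\delta_{il}\tr b+N^{-1}\sum_jb_{jl}J_{ij}$, and so
\[
\tr(aCb)-\tr a\,\tr b=\frac1{N^2}\sum_{ijl}a_{li}\,(b^T)_{lj}\,J_{ij}~.
\]
Take the matrix element between unit vectors $\psi',\psi\in{\cal F}_\gamma$. We have $\sum_{il}\|(a^\dagger)_{il}\psi'\|^2\le N\|a\|^2$ and $\sum_{ij}\|J_{ij}\psi\|^2=C_2$. The Schwarz inequality, applied to this identity and to the same identity for $\tr(b^\dagger Ca^\dagger)$, yields
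\begin{equation}
\|\tr(aCb)-\tr a\,\tr b\|_\gamma\le\varepsilon\,\min\big(\|a\|\,\|b^T\|,\ \|a^T\|\,\|b\|\big)~.
\label{split}
\end{equation}

Traces of words nearly commute. The matrix with entries $\sum_ka'_{kj}a''_{ik}$ has norm at most $N\|a'\|\|a''\|$, by the Schwarz inequality in the three indices $i,j,k$. By~\eqref{der}, the matrices $[\tr a,Z]$ and $[\tr a,Z^\dagger]$ therefore have norm $O(1/N)$. By~\eqref{var} the same is true of $[\tr a,b]$, and hence of $[\tr a,\tr b]$. Call a word \emph{tame} if its transpose is bounded uniformly in $N$. We have shown that
\begin{equation}
\|\tr(aCb)-\tr(bCa)\|_\gamma=O(\varepsilon)\qquad\text{if $a$ or $b$ is tame}~.
\label{swap}
\end{equation}

Let us check that $W_q$, $R$, $W_qW_p$ and $W_qR$ are tame. The first is clear, because $W_q^T=\exp(iY_q^T)$ is unitary. For the second we use the generating functions of Perelomov and Popov~\cite{PP} for the Casimirs of the two ${\rm U}(N)$ factors in~\eqref{Cauchy}. In our notation they read
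\begin{equation}
1+\tr R=(1-\tr\tilde R)^{-1}=\prod_{j=1}^N\frac{Ns+\ell_j+1}{Ns+\ell_j}~.
\label{PP}
\end{equation}
Put $S=Z^T$. Transpose the relations $F=RZ^\dagger$ and $FZ=1-sR$, and reorder the entries with~\eqref{der}. This gives $F^T(1+\tr R)=S^\dagger R^T$ and $SF^T+sR^T(1-\tr\tilde R)=1$. By~\eqref{PP} the solution is
\[
R^T=(SS^\dagger+s)^{-1}(1+\tr R)~,\qquad F^T=S^\dagger(SS^\dagger+s)^{-1}~.
\]
Thus $\|R^T\|\le2s^{-2}$ and $\|F^T\|=\|(F^\dagger)^T\|\le\frac12s^{-1/2}$. For the products, differentiate
\[
\sum_{jm}(W_{rq})_{jm}\,a_{ml}\,(W_{(1-r)q})_{kj}
\]
with respect to $r$. Using~\eqref{der} with $Y=Y_q$, and the commutativity of the entries of $Y_q$, we obtain
\[
(W_qa)^T=a^TW_q^T+i\int_0^1dr\sum\tr(W_{rq}a')\,(a'')^T\,W^T_{(1-r)q}~.
\]
For $a=W_p$ the factors $a''$ are exponentials, and for $a=R$ they are $R$ and $F^\dagger$. Therefore
\begin{equation}
\|(W_qW_p)^T\|\le1+2|p||q|~,\qquad\|(W_qR)^T\|\le2s^{-2}\big(1+|q|s^{-1/2}\big)~.
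\label{tame}
\end{equation}

We come to the main step. Suppose that a superposition $a$ of words can be written as $a=\int uCv$, an integral over words $u,v$ with an integrable, rapidly decreasing weight. Suppose also that this identity follows from the definitions of $C$ and the resolvents and from Duhamel's formula alone. Then it also holds for the block operators
\[
\begin{pmatrix}Z&\alpha\Delta\\0&Z\end{pmatrix}~,\qquad\begin{pmatrix}Z^\dagger&\beta\Delta\\0&Z^\dagger\end{pmatrix}~,
\]
whose exponentials and resolvents have~\eqref{var} as their upper corners. Since $\delta C=[Y,\Delta]$, the upper corner of the identity is
\[
\sum a'\Delta a''=\int\Big(\sum u'\Delta u''Cv+\sum uCv'\Delta v''+u[Y,\Delta]v\Big)~.
\]
Choose $\Delta=|\xi\rangle\langle\xi'|$ with arbitrary Schwartz vectors, and take the full trace over ${\cal F}\otimes{\mathbb C}^N$. A term $b_1\Delta b_2$ becomes $\langle\xi'|b_2b_1|\xi\rangle$. The last term thus produces $-[Y,vu]$, which we expand by~\eqref{der}. The result is the operator identity
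\begin{equation}
\sum a''a'=\int\Big(\sum\big(u''C\,vu'-vu'\,Cu''\big)+\sum\big(v''u\,Cv'-v'C\,v''u\big)\Big)~.
\label{cyc}
\end{equation}
By~\eqref{swap}, $\|\tr\sum a''a'\|_\gamma=O(\varepsilon)$, provided that each pair $(u'',vu')$ and $(v',v''u)$ contains a tame word. We apply this twice.

For~\eqref{bracket}, let $\sigma=i(p\bar q-\bar pq)$ and $y=p+tq$. Differentiating $W_yW_{(1-t)q}$ in $t$ gives
\[
W_{p+q}-W_pW_q=i\sigma\int_0^1dt\int_0^1dr\,(1-r)\,W_{(1-r)y}\,C\,W_{ry}W_{(1-t)q}~.
\]
Here $u''$ and $v'$ are products of at most two exponentials, so they are tame. With $Y=Y_p$, equation~\eqref{cyc} gives
\[
\sigma\int_0^1dr\,\tr\big(W_{rq}W_pW_{(1-r)q}\big)=\sigma\tr W_{p+q}+O(\varepsilon)~.
\]
On the other hand, $[Y_q,\tr W_p]=\sigma W_p/N^2$ by~\eqref{der}, so the left hand side is exactly $iN^2[\tr W_p,\tr W_q]$. The Poisson bracket of the two plane waves is $\sigma$ times their product. Integration against $\hat f(p)\hat f'(q)$ proves~\eqref{bracket}.

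For~\eqref{radial}, write $f^W=\int d^2q\,\hat f\,W_q$, and let $\eta=(|z|^2+s)^{-1}$ and $\zeta=\bar z\eta$. The transform $\hat\eta$ is a multiple of the Bessel function $K_0(2\sqrt s|q|)$, and $\hat\zeta=i\partial_q\hat\eta$. Both are integrable and decay exponentially. Duhamel's formula gives
\[
ZW_q=-i\partial_{\bar q}W_q+iqG_q~,\quad Z^\dagger W_q=-i\partial_qW_q-i\bar qG_q~,\quad
G_q=\int_0^1dr\,(1-r)W_{rq}CW_{(1-r)q}~.
\]
Integrating by parts and using $z\zeta=1-s\eta$, we find
\[
Z\zeta^W=1-s\eta^W+E_1~,\qquad Z^\dagger\eta^W=\zeta^W+E_2~,
\]
where $E_1=i\int d^2q\,q\hat\zeta\,G_q$ and $E_2=-i\int d^2q\,\bar q\hat\eta\,G_q$. Hence $(Z^\dagger Z+s)\zeta^W=Z^\dagger+Z^\dagger E_1-sE_2$, that is,
\begin{equation}
\zeta^W-F=FE_1-sRE_2~.
\label{diff}
\end{equation}
This has the required form, with $u=FW$ or $RW$ and $v=W$. Take $Y=Z$. Every $v'$ is an exponential. If the variation of $u$ falls on its exponential, then $u''$ is an exponential. Otherwise $u'$ is a multiple of $R$ by~\eqref{var}, and $vu'$ is tame by~\eqref{tame}. Since $\bar\partial\zeta=\kappa_s(|z|^2)$, equation~\eqref{cyc} gives
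\begin{equation}
\rho\big(\kappa_s(|z|^2)\big)=s\tr(\tilde RR)+O(\varepsilon s^{-4})~.
\label{last}
\end{equation}
To obtain the power of $s$, rescale $q$ by $s^{-1/2}$. The integrated norm $\int\|u\|\|v\|$ in~\eqref{diff} is $O(s^{-3/2})$. Each variation costs a factor $s^{-1/2}$, and by~\eqref{tame} a transposition costs at most $s^{-2}$. The error from~\eqref{split} is therefore $O(\varepsilon s^{-4})$. Commuting the traces takes two more variations and contributes $O(s^{-3}/N)$.

Finally, $R=\tilde R+\tilde RCR$. Applying~\eqref{split} and then~\eqref{PP}, we get
\[
s\tr(\tilde RR)=s\,(\tr\tilde R^2)(1+\tr R)+O(\varepsilon s^{-3})
=s\,\partial_s\log(1-\tr\tilde R)+O(\varepsilon s^{-3})~.
\]
The main term equals
\[
\frac1N\sum_j\frac s{(s+\ell_j/N)\,(s+(\ell_j+1)/N)}=\frac1N\sum_j\kappa_s(\ell_j/N)+O\Big(\frac1{Ns^2}\Big)~.
\]
Together with~\eqref{last}, this proves~\eqref{radial}.

\end{document}
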